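# A Short Proof of the Dimension-Free Sensitivity Bounds for Projective Clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Varadarajan and Xiao showed that the total sensitivity of $(j,k)$-projective clustering can be bounded independently of the ambient dimension. They gave such bounds for $k$-median/$k$-means, $k$-line clustering, subspace approximation and integer inputs. We give a short, self-contained proof of these results. The dimension reduction follows from applying a Gaussian matrix to one shape at a time. The bounds for lines and for integer inputs follow from Turán's theorem and the pigeonhole principle. The proof needs no $L_\infty$ coresets, well-conditioned bases, Lewis weights or rounding.

## 1 Introduction

This article concerns the total sensitivity of the $(j,k)$-projective clustering problem. An instance is a finite set $P\subset\mathbb R^d$, and a *shape* is a union of $k$ affine subspaces of dimension $j$, called $j$-flats. Write $\delta(p,F)$ for the Euclidean distance from $p$ to $F$. For a fixed exponent $z>0$, the cost of a shape is
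$$\operatorname{dist}(P,F)=\sum_{p\in P}\operatorname{dist}(p,F),\qquad\text{where }\operatorname{dist}(p,F)=\delta(p,F)^z .$$
The case $j=0$ includes $k$-median and $k$-means, the case $j=1$ is $k$-line clustering, and the case $k=1$ is subspace approximation.

The *sensitivity* of a point, introduced by Langberg and Schulman [10], is the largest share of the cost that the point can carry. The sum of the sensitivities is denoted $\mathfrak S_P$. It controls the size of an $\epsilon$-coreset, a weighted subset of $P$ that preserves the cost of every shape within a factor $1\pm\epsilon$; see Feldman and Langberg [6].

Varadarajan and Xiao [16] bounded $\mathfrak S_P$ independently of $d$. They project $P$ onto an optimal shape, move the projected instance into dimension $2k(j+1)$, and then invoke a bound for fixed dimension. Most of the work lies in the last step.

- For lines and for integer points, the bound comes from [15], which repeatedly removes the $L_\infty$ coresets constructed in [1] and [5]. For lines one may use [8] instead.
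- For a single flat, it comes from the well-conditioned bases of [4].
- Projection destroys integrality, so the integer case also needs a rounding argument, whose details are omitted in [16].

The later proofs known to us retain comparable machinery. Feldman, Schmidt and Sohler [7] address the loss of integrality while building on [15]. Tukan et al. [14] construct $L_\infty$ coresets from John ellipsoids, Carathéodory's theorem and a nested recursion; their size depends on $\log d$. For a single flat, Lewis weights give sharper bounds than well-conditioned bases [13]. Combining them with a near-optimal projection remains the method in the recent work of Lin, Mirrokni and Woodruff [12].

### 1.1 Our Results

We prove the main result of [16] in the following form. Let $\mathfrak S_n(d)$ be the supremum of $\mathfrak S_P$ over $n$-point instances in $\mathbb R^d$.

**Theorem 1 (Dimension-free bounds on total sensitivity).** *Let $z>0$, and let $P\subset\mathbb R^d$ be an instance of $(j,k)$-projective clustering with $n\ge2$ points.*

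- **(a)** *If $d\ge m:=j+\lceil\log_2 (2k)\rceil$, then $\mathfrak S_n(m)\le\mathfrak S_n(d)=O(\mathfrak S_n(m))$.*
- **(b)** *If $j=0$, then $\mathfrak S_P\le2\alpha^2k+\alpha$, where $\alpha=\max\{1,2^{z-1}\}$.*
- **(c)** *If $j=1$, then $\mathfrak S_P=O(k2^k\log n)$.*
- **(d)** *If $k=1$, then $\mathfrak S_P=O\big((j+1)^{\max\{1,z/2\}}\big)$.*
- **(e)** *If all coordinates are integers of magnitude at most $n^c$, then $\mathfrak S_P=O\big((\log n)^{2^{jk}}\big)$.*

*The implied constants depend only on $z$, except in (e), where they depend on $z,j,k,c$.*

Each part is at least as strong as its counterpart in [16]. There, the dimension in (a) is $2k(j+1)$, the bound in (c) is $O(k^{f(k)}\log n)$, and the exponent in (e) is an unspecified function of $j$ and $k$. The exponent in (d) is $1+z/2$, $1$ or $z$, according as $1\le z<2$, $z=2$ or $z>2$. The coreset sizes in [16] are obtained by substituting the sensitivity bounds into a theorem of [6], and that step is unchanged.

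Three observations replace the earlier machinery.

1. A large sensitivity is certified by a single shape. A random map therefore needs to respect only one shape at a time, and only with constant probability. This proves (a) without an optimal shape.
2. If many points have large sensitivity, Turán's theorem gives a large subset in which each point can be made much more expensive than all the others. To refute this, it suffices to find *one* point controlled by a few others, whereas an $L_\infty$ coreset must control *every* point. The pigeonhole principle finds such a point directly in $\mathbb R^d$, which proves (c) and (e).
3. For hyperplanes, the sensitivities themselves can serve in place of Lewis weights, so no special basis has to be constructed. With the first observation, this proves (d).

We do not simplify (b). Its proof in [16], through a general projection inequality, already takes only a few lines. We include that inequality with its proof and use it nowhere else. The exponent in (d) is already available from Lewis weights. We have not optimized the exponent in (e); for coordinates bounded by $\Delta$, [14] states an $L_\infty$ coreset size of $(8j^3\log(d\Delta))^{O(jk)}$.

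**Organization of this paper:** Section 2 contains definitions and two standard facts. Section 3 proves (a), and Section 4 develops the second observation. Sections 5, 6, 7 and 8 prove (b), (c), (d) and (e), respectively.

## 2 Preliminaries

This section fixes notation and records the standard facts we use. The flats of a shape may coincide. Repeated points of an instance are treated as distinct elements. All norms are Euclidean.

**Definition 2 (Sensitivity [10]).** For $p\in P$, let
$$\sigma_P(p)=\sup_F\frac{\operatorname{dist}(p,F)}{\operatorname{dist}(P,F)},\qquad \mathfrak S_P=\sum_{p\in P}\sigma_P(p),$$
where $F$ ranges over all shapes and $0/0=0$.

We use Turán's theorem in the following form: a graph with $v$ vertices and average degree $a$ has an independent set of at least $v/(a+1)$ vertices.

We also use the fact that many nearly orthogonal vectors cannot all be close to a small subspace. If $e_1,\dots,e_h$ are unit vectors with $|\langle e_i,e_l\rangle|\le\eta$ for $i\ne l$, then every linear subspace $W$ satisfies
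$$\sum_{i=1}^h\big(1-\delta(e_i,W)^2\big)\le(1+h\eta)\dim W. \tag{1}$$
Indeed, the absolute row sums of the Gram matrix, and hence its eigenvalues, are at most $1+h\eta$. So $\sum_i\langle e_i,f\rangle^2\le1+h\eta$ for every unit vector $f$. Summing over an orthonormal basis of $W$ gives (1).

## 3 Bounding the Total Sensitivity via Random Projection

In this section we show that a Gaussian map cannot, on average, reduce a sensitivity by more than a constant factor. Random projections were applied to projective clustering in [9, 3] to preserve the optimal cost. Our task is easier, because the shape is fixed before the map is drawn.

**Theorem 3 (Dimension reduction).** *Let $t=\lceil\log_2(2k)\rceil$, and let $G$ be a $(j+t)\times d$ matrix of independent $N(0,1/t)$ entries. Regard $GP$ as an instance of $(j,k)$-projective clustering in $\mathbb R^{j+t}$. Then every $p\in P$ satisfies*
$$\sigma_P(p)\le 8\cdot7^z\mu\;\mathbb E\,\sigma_{GP}(Gp),$$
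*where $\mu=\max\{1,\mathbb E|g|^z\}$ and $g$ is a standard normal variable.*

*Proof.* Let $X\ge0$ be such that $tX^2$ is chi-squared with $t$ degrees of freedom. Jensen's inequality gives $\mathbb EX^z\le\mu$, and Markov's inequality gives
$$\Pr[X\le1/7]\le e^{t/2}\,\mathbb Ee^{-49tX^2/2}=(e/50)^{t/2}\le4^{-t}\le\frac1{4k}.$$

For a point $x$ and a $j$-flat $H$, the distance $\delta(Gx,GH)$ is distributed as $X\delta(x,H)$. To see this, let $v$ be the perpendicular from $H$ to $x$, and let $W$ be the direction space of $H$. The Gaussian vector $Gv$ is independent of $GW$, which almost surely has codimension $t$, and $\delta(Gx,GH)=\delta(Gv,GW)$.

Now fix a shape $F$ with $\operatorname{dist}(p,F)>0$. Each of the inequalities
$$\operatorname{dist}(Gp,GF)\ge7^{-z}\operatorname{dist}(p,F),\qquad \operatorname{dist}(GP,GF)\le4\mu\operatorname{dist}(P,F)$$
fails with probability at most $1/4$. For the first, take a union bound over the $k$ flats. For the second, assign each point to the image of its nearest flat and apply Markov's inequality. Hence
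$$\mathbb E\,\sigma_{GP}(Gp)\ge\frac12\cdot\frac{7^{-z}\operatorname{dist}(p,F)}{4\mu\operatorname{dist}(P,F)}.$$
Take the supremum over $F$. ∎

Summing over $p$ gives the upper bound in Theorem 1(a). The lower bound holds because every shape in $\mathbb R^m\subseteq\mathbb R^d$ is also a shape in $\mathbb R^d$.

## 4 Bounding the Total Sensitivity via Balanced Sequences

In this section we reduce the task of bounding $\mathfrak S_P$ to that of finding one short sequence of points.

For $C\ge1$, call $Q\subseteq P$ *$C$-isolated* if every $p\in Q$ has a shape $F_p$ with
$$\delta(p,F_p)>C\,\delta(q,F_p)\quad\text{for all }q\in Q\setminus\{p\}.$$
This is a real-valued analogue of non-redundancy in sparsification [2]. The next lemma replaces the peeling argument of [15], which ends in the same harmonic sum.

**Lemma 4 (Isolated sets control total sensitivity).** *If every $C$-isolated subset of $P$ has at most $N$ points, then $\mathfrak S_P\le2C^zN(1+\ln n)$.*

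*Proof.* Fix $s>0$, and let $P_s=\{p:\sigma_P(p)>s\}$. For $p\in P_s$, choose $F_p$ with $\operatorname{dist}(p,F_p)>s\operatorname{dist}(P,F_p)$. Say that $q$ *blocks* $p$ if $C\delta(q,F_p)\ge\delta(p,F_p)$. Each such $q$ carries more than an $s/C^z$ share of the cost of $F_p$. So at most $D=C^z/s$ points block $p$, counting $p$ itself.

Join two distinct points of $P_s$ if one blocks the other. This graph has average degree at most $2D-2$, and its independent sets are $C$-isolated. By Turán's theorem, $|P_s|\le2DN=2C^zN/s$. Thus the $i$-th largest sensitivity is at most $2C^zN/i$. Sum over $i$. ∎

The obstruction to isolation is a variant, with additive slack, of a condition of Edwards and Varadarajan [5, Lemma 1].

**Definition 5 (Balanced sequence).** A sequence $x_0,x_1,\dots$ is *$r$-balanced* if
$$\delta(x_l,A)\le2\delta(x_i,A)+r$$
whenever $i<l$ and $A$ is the affine hull of a nonempty set of at most $j$ points among $x_0,\dots,x_{i-1}$.

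The property is preserved by passing to a subsequence and by increasing $r$.

**Lemma 6 (The last point follows the others).** *Let $x_0,\dots,x_{j+1}$ be $r$-balanced and lie within distance $r$ of a $j$-flat $H$. If $x_0,\dots,x_j$ lie within distance $r$ of a flat $H'$, then $\delta(x_{j+1},H')\le8^{j+1}r$.*

*Proof.* Take $x_0$ as the origin. Let $T$ and $T'$ be the orthogonal projections whose kernels are the direction spaces of $H$ and $H'$. Then $\|Tx_l\|\le2r$ for $l\le j+1$, and $\|T'x_l\|\le2r$ for $l\le j$.

For $1\le i\le j+1$, let $u_i$ be the component of $x_i$ orthogonal to $A_i=\operatorname{span}(x_0,\dots,x_{i-1})$. Let $s$ be the first index with
$$\|u_s\|\le r+\sqrt{j+1}\,\|Tu_s\|. \tag{2}$$
Such an index exists. Otherwise the $j+1$ orthonormal vectors $u_i/\|u_i\|$ would each be at distance less than $1/\sqrt{j+1}$ from $\ker T$, contrary to (1) with $\eta=0$.

For $i<s$ and $l>i$, we have $\|u_i\|>r$, so balance gives $\delta(x_l,A_i)\le3\|u_i\|$. Hence the Gram–Schmidt coefficient $c_{li}=\langle x_l,u_i\rangle/\|u_i\|^2$ satisfies $|c_{li}|\le3$. Induction on $l$, using $u_l=x_l-\sum_{i<l}c_{li}u_i$, now gives
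$$\|Tu_l\|\le2r\,4^{l-1}\quad(l\le s),\qquad \|T'u_l\|\le2r\,4^{l-1}\quad(l<s).$$

Finally, write $x_{j+1}=\sum_{i<s}c_{j+1,i}u_i+w$. Then $\|w\|=\delta(x_{j+1},A_s)\le2\|u_s\|+r$. This holds by balance if $s\le j$, and because $w=u_s$ if $s=j+1$. Using (2) and $\sqrt{j+1}\le2^j$, we obtain
$$\begin{aligned}
\delta(x_{j+1},H')&\le r+\|T'x_{j+1}\|\le r+2r(4^j-1)+2\|u_s\|+r\\
&\le\big(2\cdot4^j+2+4\sqrt{j+1}\,4^j\big)r\le8^{j+1}r. \qquad∎
\end{aligned}$$

**Theorem 7 (Total sensitivity from balanced sequences).** *Suppose that, for every $\rho\ge0$, any $M$ points of $P$ within distance $\rho$ of a common $j$-flat include $jk+2$ distinct elements that can be ordered into a $4\rho$-balanced sequence. Then*
$$\mathfrak S_P\le2C^zkM(1+\ln n),\qquad\text{where } C=4\cdot8^{j+1}.$$

*Proof.* By Lemma 4, it suffices to rule out a $C$-isolated set $Q$ with $|Q|>kM$. Given such a set, put
$$\rho_p=\max_{q\in Q\setminus\{p\}}\delta(q,F_p),\qquad \rho=\min_{p\in Q}\rho_p.$$
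The shape attaining this minimum is within $\rho$ of at least $kM$ points of $Q$. One of its flats, $H$, is therefore within $\rho$ of $M$ points of $Q$. Among these, choose a $4\rho$-balanced sequence of $jk+2$ points, and call its last point $p$.

Of the other $jk+1$ points, some $j+1$ lie within $\rho_p$ of the same flat $H'$ of $F_p$. Apply Lemma 6 to these points followed by $p$, with $r=4\rho_p\ge4\rho$. It gives $\delta(p,F_p)\le C\rho_p$, contradicting isolation. ∎

## 5 $k$-median/$k$-means Clustering

For completeness, this section gives the argument of Varadarajan and Xiao [16] for $j=0$. Their inequality holds for any family of shapes and any symmetric distance satisfying
$$\operatorname{dist}(x,y)\le\alpha\big(\operatorname{dist}(x,w)+\operatorname{dist}(w,y)\big)$$
with $\alpha\ge1$. For the $z$-th power of the Euclidean distance, one can take $\alpha=\max\{1,2^{z-1}\}$.

**Lemma 8 (Projection onto an optimal shape [16]).** *Let $F^*$ be an optimal shape, let $p'$ be a point of $F^*$ nearest to $p$, and let $P'$ be the multiset of all $p'$. Then*
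$$\sigma_P(p)\le\alpha\frac{\operatorname{dist}(p,p')}{\operatorname{dist}(P,F^*)}+2\alpha^2\sigma_{P'}(p'),\qquad\text{and so}\qquad\mathfrak S_P\le\alpha+2\alpha^2\mathfrak S_{P'}.$$

*Proof.* If the optimal cost is zero, then $P=P'$. Otherwise, optimality gives $\operatorname{dist}(P',F)\le2\alpha\operatorname{dist}(P,F)$ for every $F$. Hence
$$\operatorname{dist}(p,F)\le\alpha\operatorname{dist}(p,p')+\alpha\operatorname{dist}(p',F)\le\alpha\operatorname{dist}(p,p')+2\alpha^2\sigma_{P'}(p')\operatorname{dist}(P,F).$$
Divide by $\operatorname{dist}(P,F)\ge\operatorname{dist}(P,F^*)$. ∎

*Proof of Theorem 1(b).* The multiset $P'$ occupies at most $k$ locations. If a location is repeated $h$ times, each copy has sensitivity at most $1/h$. So $\mathfrak S_{P'}\le k$, and Lemma 8 applies. ∎

## 6 $k$-line Clustering

When $j=1$, balance involves only distances between points. We obtain it by repeatedly halving an interval. Recursive subdivision of an interval also underlies the coreset of [1]; here we follow just one branch.

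*Proof of Theorem 1(c).* We verify the hypothesis of Theorem 7 with $M=2^{k+1}$. Let $R$ consist of $M$ points within $\rho$ of a line, and write $x'$ for the projection of $x$ onto that line.

Choose distinct elements $a,b\in R$ so that the segment $a'b'$ contains all the projections. Split $R$ at the midpoint of this segment, breaking ties so that $a$ and $b$ fall in different parts. By symmetry, assume that the part containing $b$ has at least half the points. Any $x,y$ in this part satisfy
$$\|x-a\|\le\|x'-a'\|+2\rho\le2\|y'-a'\|+2\rho\le2\|y-a\|+2\rho.$$

Set $x_0=a$, replace $R$ by this part, and repeat to obtain $x_1,\dots,x_{k-1}$. At least two points survive the $k$ rounds; call them $x_k$ and $x_{k+1}$. By the displayed inequality, the sequence is $2\rho$-balanced. ∎

## 7 Subspace Approximation

When $k=1$, Theorem 3 maps the instance into $\mathbb R^{j+1}$, where the shapes are hyperplanes. It remains to treat that case.

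The bound below is known through Lewis weights [11, 13], and for $z=2$ the argument goes back to [10]. We borrow the form of Lewis's inner product but use the sensitivities as weights, which avoids his existence theorem. Related comparisons between sensitivities for different exponents appear in [17].

**Lemma 9 (Total sensitivity for hyperplanes).** *If the shapes are the hyperplanes of $\mathbb R^m$, then $\mathfrak S_P\le(m+1)^{\max\{1,z/2\}}$.*

*Proof.* Let $V$ be the space of restrictions to $P$ of affine functions, so $\dim V\le m+1$. Put
$$s_p=\max\Big\{|f(p)|^z: f\in V,\ \sum_{q\in P}|f(q)|^z=1\Big\},\qquad S=\sum_{p\in P}s_p.$$
The distance to a hyperplane is the absolute value of an affine function, so $\mathfrak S_P\le S$. Since $V$ contains the constants, each $s_p$ is positive. Let $f_1,f_2,\dots$ be an orthonormal basis of $V$ for the inner product
$$\langle f,g\rangle=\sum_q s_q^{1-2/z}f(q)g(q).$$

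Fix $p$, let $f$ attain $s_p$, and set $y_q=|f(q)|^z/s_q$. Then $0\le y_q\le1$ and $\sum_qs_qy_q=1$. Therefore
$$\langle f,f\rangle=\sum_qs_qy_q^{2/z}\le\Lambda:=S^{\max\{0,\,1-2/z\}}.$$
For $z\le2$ this holds because $y_q^{2/z}\le y_q$. For $z>2$ it is Jensen's inequality with weights $s_q/S$.

By Cauchy–Schwarz, $s_p^{2/z}=f(p)^2\le\Lambda\sum_if_i(p)^2$. Multiplying by $s_p^{1-2/z}$ and summing over $p$ gives $S\le\Lambda\dim V$. This rearranges to $S\le(\dim V)^{\max\{1,z/2\}}$. ∎

*Proof of Theorem 1(d).* Combine Theorem 3, where $t=1$, with Lemma 9 for $m=j+1$. ∎

## 8 Integer $(j,k)$-projective Clustering

In this section we obtain balanced sequences by grouping points according to their distance from a flat, within factors of two, as in [5]. Comparing the largest and smallest possible distances would give a number of groups that grows with $\log d$. We avoid this by noting that bounded integer vectors of very different lengths are nearly orthogonal.

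**Lemma 10 (Few distance classes).** *Let $R\subseteq\mathbb Z^d\cap[-\Delta,\Delta]^d$, with $\Delta\ge1$, lie within distance $\rho$ of a $j$-flat $H$. Let $A$ be the affine hull of a nonempty set of at most $j$ points of $R$. Then $R$ can be partitioned into at most $L=O_j(\log (2\Delta))$ classes so that any $x,y$ in the same class satisfy*
$$\delta(x,A)\le2\delta(y,A)+4\rho.$$

*Proof.* Let $a_0,\dots,a_b\in R$ be an affine basis of $A$, so $b<j$. Let $u_x$ be the component of $x-a_0$ orthogonal to $A$, so that $\|u_x\|=\delta(x,A)$.

Let $w_x$ be the vector of all $(b+1)\times(b+1)$ minors of the matrix with rows $a_1-a_0,\dots,a_b-a_0,x-a_0$. Its entries are integers of magnitude at most $B=j!\,(2\Delta)^j$. Since every integer $w$ satisfies $|w|\le w^2$, we have $|\langle w_x,w_y\rangle|\le B\|w_x\|^2$.

Replacing the last row by $u_x$ does not change the minors. The Cauchy–Binet formula therefore gives $\langle w_x,w_y\rangle=\gamma\langle u_x,u_y\rangle$, where $\gamma>0$ is the Gram determinant of the first $b$ rows ($\gamma=1$ if $b=0$). Hence
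$$|\langle u_x,u_y\rangle|\le B\|u_x\|^2\qquad\text{for all }x,y\in R. \tag{3}$$

Let $W$ be the projection of the direction space of $H$ onto the orthogonal complement of that of $A$. Then $\dim W\le j$, and every $u_x$ is within $2\rho$ of $W$.

Put $h=2j+1$ and $K=2hB$. Scan the vectors $u_x$ of length greater than $4\rho$ in order of increasing length. Select the first, and then each one that is at least $K$ times as long as the last one selected. After normalization, the selected vectors are within $1/2$ of $W$. By (3), their pairwise inner products have magnitude at most $1/(2h)$. If $h$ vectors were selected, (1) would give $3h/4\le3j/2$, which is false.

Thus the distances exceeding $4\rho$ lie in at most $2j$ intervals of the form $[\ell,K\ell)$. Cover each by $\lceil\log_2K\rceil$ intervals of the form $[\ell',2\ell')$, and use one more class for the distances at most $4\rho$. This gives $L=1+2j\lceil\log_2K\rceil$. ∎

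*Proof of Theorem 1(e).* Take $\Delta=n^c$, so that $L=O(\log n)$. We verify the hypothesis of Theorem 7 with
$$M=2^{jk+1}L^{2^{jk}-1}.$$
Let $R$ consist of $M$ points of $P$ within $\rho$ of a $j$-flat. Initially all of them are candidates. For $i=0,\dots,jk-1$, do the following.

1. Remove any candidate and call it $x_i$.
2. For each subset of $\{x_0,\dots,x_i\}$ that contains $x_i$ and has at most $j$ elements, apply Lemma 10 to $R$ and the affine hull of the subset. Keep only the candidates in a class containing the most candidates.

Each of the $jk$ removals leaves at least half the candidates. Each of the at most $2^{jk}-1$ subsets leaves at least a $1/L$ fraction of them. So at least two candidates remain throughout. Call two of the final candidates $x_{jk}$ and $x_{jk+1}$.

For every flat in Definition 5, all points chosen after its spanning points lie in one class. The sequence is therefore $4\rho$-balanced, and Theorem 7 gives
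$$\mathfrak S_P=O(M\log n)=O\big((\log n)^{2^{jk}}\big). \qquad∎$$
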